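\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
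\newcommand{\bbA}{\mathbb A}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\frp}{\mathfrak p}
\newcommand{\ffrm}{\mathfrak m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Bsf}{B_{\cL}^{\mathrm{sf}}}

\title{A short proof of Thorne's theorem on 2-Selmer groups of elliptic curves over $\bbF_q(X)$ with two marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thorne proved that, over a global field of characteristic greater than 19, the 2-Selmer groups in a natural family of elliptic curves with two marked points have average size 12, and that the torsors attached to their non-trivial elements are equidistributed. We give a short proof of both statements, valid in every odd characteristic. A singular value decomposition of $4\times4$ matrices replaces Vinberg theory. One inequality between degrees of line bundles replaces the Harder--Narasimhan stratification and the case analysis in the cusp.
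\end{abstract}

\tableofcontents

\section{Introduction}

Let $K=\bbF_q(X)$ be the function field of a curve over a finite field of odd characteristic. The 2-Selmer group
\[ \Sel_2(E)=\ker\Big(H^1(K,E[2])\to\prod_\frp H^1(K_\frp,E)\Big) \]
of an elliptic curve $E/K$ is a finite group containing $E(K)/2E(K)$. Averages of Selmer groups over all elliptic curves have been studied in \cite{deJ02,BS15,HLN14,Ach23,BSW26}. For curves with two marked points, Bhargava and Ho \cite{BH22} bounded the average size of $\Sel_2$ over $\mathbb Q$ by 12, and Thorne \cite{Tho16} obtained the exact average over function fields, for curves of square-free discriminant. The purpose of this paper is to give a simpler proof of Thorne's results.

To state them, let $p_E:\cE\to X$ be the minimal regular model of $E$, and put $\cL_E=(R^1p_{E,*}\cO_\cE)^{-1}$. For a line bundle $\cL$ on $X$, the set $\cX_\cL$ consists of the isomorphism classes of triples $(E,P,Q)$, with $P,Q\in E(K)$, such that:
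\begin{enumerate}
\item $\cL_E\cong\cL^2$, and every fibre of $p_E$ has type $I_0$ or $I_1$;
\item the sections of $p_E$ defined by $P$, $Q$ and the origin $O$ are pairwise disjoint.
\end{enumerate}

\begin{theorem}\label{thm_average}
If $q$ is odd, then
\[ \lim_{\deg\cL\to\infty}\frac1{|\cX_\cL|}\sum_{(E,P,Q)\in\cX_\cL}\frac{|\Sel_2(E)|}{|\Aut(E,P,Q)|\cdot|E(K)[2]|}=12. \]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item This is \cite[Theorem 1.1]{Tho16}, where the characteristic is assumed to exceed 19.
\item Once $\deg\cL>0$, both weights equal 1, and the subgroup $A\subset\Sel_2(E)$ generated by $P$ and $Q$ has order 4 (Lemma \ref{lem_curves}). So the theorem says that $\Sel_2(E)-A$ has average size 8.
\end{enumerate}
\end{remark}

The number 8 is the Tamagawa number of $G=(\SO_4\times\SO_4)/\mu_2$, where $\SO_4$ is split and $\mu_2$ is embedded diagonally. Let
\[ \cY_G=G(K)\backslash G(\bbA_K)/\textstyle\prod_\frp G(\cO_\frp), \]
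with its Tamagawa measure $\tau_G$. In \S\ref{sec_curves} we describe $\cX_\cL$ by a set $\Bsf$ of equations, each triple having exactly $q-1$ equations when $\deg\cL>0$. An equation $b$, with curve $E_b$, determines a map $\inv_b:\Sel_2(E_b)\to\cY_G$, defined in \S\ref{sec_descent}.

\begin{theorem}\label{thm_equi}
If $q$ is odd and $\phi:\cY_G\to\bbR$ is bounded, then
\[ \lim_{\deg\cL\to\infty}\frac1{|\Bsf|}\sum_{b\in\Bsf}\ \sum_{c\in\Sel_2(E_b)-A}\phi(\inv_b c)=\int_{\cY_G}\phi\,d\tau_G. \]
\end{theorem}

This is \cite[Theorem 1.3]{Tho16}, again with a weaker hypothesis on the characteristic. There the average is written over triples and evaluated by passing to equations. We keep the equations, so that we need not ask how $\inv_b$ changes when $b$ is rescaled; see also Remark \ref{rem_comparison}.

Like Thorne, we identify Selmer elements with sections of vector bundles attached to $G$-torsors, and sum over the torsors by dominated convergence. His proof uses Vinberg theory in characteristic $p$, the Kostant and Slodowy slices, canonical reductions of $G$-torsors, semistability of associated bundles, a table of eleven cusp estimates, a change of variables in local integrals, and Hilbert irreducibility. None of these is needed here. Two elementary statements do most of the work.
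\begin{itemize}
\item Over a strictly henselian ring, a $4\times4$ matrix of square-free discriminant splits orthogonally into blocks of size at most 2 (Proposition \ref{prop_svd}). Applied to three different rings, this gives the rational orbits, the integral orbits and the local densities.
\item If a torsor carries a non-trivial Selmer element, then at most three of the sixteen line bundles in a natural filtration can be very negative. This gives one integrable bound for all torsors at once (Proposition \ref{prop_cusp}).
\end{itemize}
Apart from textbook material, we quote only Siegel's mass formula for bundles of rank 2 and the invariance of Cayley's hyperdeterminant. The square-free sieve is proved in full.

Several other ideas are borrowed. The method of counting orbits and cutting off the cusp is that of Bhargava--Shankar \cite{BS15}. H\`{\^o}--L\^e H\`ung--Ng\^o \cite{HLN14} treated Selmer elements as twisted forms over $X$ and compared local densities by counting points, in the case of binary quartics. The family \eqref{eqn_E}, the four quartics of a $2\times2\times2\times2$ tensor, and the relation of their rational roots to the marked points are due to Bhargava--Ho \cite{BH16,BH22}, who also give an explicit tensor with prescribed invariants. Writing tensors as polynomials follows \cite{ABS09}, and computing stabilizers from self-adjoint operators follows \cite{BG13}. A general minimisation theory for these tensors, which we do not need, is in \cite{FR17}. The sieve argument is due to Ekedahl and Poonen \cite{Eke91,Poo03,Poo04}.

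Section \ref{sec_curves} gives equations for the curves, \S\ref{sec_invariant} contains the linear algebra, and \S\ref{sec_bundles} the estimates for bundles. The theorems are proved in \S\ref{sec_counting}.

\subsection{Notation}

Throughout, $q$ is a power of an odd prime $p$, the curve $X/\bbF_q$ is smooth, projective and geometrically connected of genus $g$, and $d=\deg\cL$. We fix a separable closure $K^s$ of $K$. A closed point $\frp\in X$ has completed local ring $\cO_\frp\subset K_\frp$ and residue field $k(\frp)$ of size $q_\frp$. We put $\zeta_X(2)=\prod_\frp(1-q_\frp^{-2})^{-1}$. Torsors are taken in the \'etale topology, and $j:\Spec K\to X$ is the generic point. The Kummer map $\delta:E(K)\to H^1(K,E[2])$ sends a point to the torsor of its halves. A section of a line bundle is \emph{square-free} if it vanishes to order at most 1 everywhere. The ring of dual numbers over $k$ is $k[\epsilon]$.

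\section{Elliptic curves with two marked points}\label{sec_curves}

Let $B=\bbA^4$. To $b=(a_1,a_2,a_2',a_3)\in B$ we attach the Weierstrass curve
\begin{equation}\label{eqn_E}
E_b:\quad y^2+a_1xy+a_3y=x(x+a_2)(x+a_2'),
\end{equation}
its discriminant $\Delta(b)$, and the points
\[ P_1=O,\qquad P_2=(0,0),\qquad P_3=(-a_2,0),\qquad P_4=(-a_2',0). \]
The marked points are $P=P_2$ and $Q=-P_3$, so that $P_4=Q-P$.

The 2-division polynomial of $E_b$ is $\psi_b(x)=4x(x+a_2)(x+a_2')+(a_1x+a_3)^2$, of discriminant $16\Delta(b)$. The line $y=tx$ meets $E_b$ in $P_2$ and two more points, whose $x$-coordinates satisfy a quadratic equation of discriminant
\begin{equation}\label{eqn_f}
f_b(t)=(t^2+a_1t-a_2-a_2')^2+4(a_3t-a_2a_2').
\end{equation}
The resolvent cubic of $f_b$ takes the value $-16\psi_b(x)$ at $-4x-2a_2-2a_2'$. Hence $\disc f_b=2^8\Delta(b)$.

The constant term of $f_b$ is $(a_2'-a_2)^2$. Since 2 is invertible, $a_2'-a_2$ and the coefficients of $t^3,t^2,t$ in $f_b$ form a system of coordinates on $B$. In odd characteristic the discriminant of the generic monic quartic is irreducible and prime to the constant term, so replacing that term by a square creates no repeated factor. Thus \emph{the polynomial $\Delta$ has no repeated factor.}

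Let $\cB_\cL=\cL^2\oplus\cL^4\oplus\cL^4\oplus\cL^6$, and let $\Bsf$ be the set of $b\in H^0(X,\cB_\cL)$ for which $\Delta(b)\in H^0(X,\cL^{24})$ is square-free.

\begin{lemma}\label{lem_equations}
The set $\Bsf$ is in bijection with the isomorphism classes of triples in $\cX_\cL$ equipped with an isomorphism $\cL_E\cong\cL^2$.
\end{lemma}

\begin{proof}
Take $(E,P,Q)\in\cX_\cL$. A non-zero invariant differential $\omega$ determines Weierstrass coordinates up to $x\mapsto x+r$, $y\mapsto y+sx+s'$. The non-zero points $P,-Q,Q-P$ sum to zero, so they are cut out by a non-vertical line. There is a unique choice of coordinates in which this line is $y=0$ and $P=(0,0)$, and it gives an equation \eqref{eqn_E}. By uniqueness, the tuple $(a_1\omega,a_2\omega^2,a_2'\omega^2,a_3\omega^3)$ does not depend on $\omega$.

Now let $\omega$ generate $\cL_E$ at $\frp$, and start from a minimal equation at $\frp$. Its discriminant has valuation at most 1, by condition 1. The three points have integral coordinates, by condition 2. The addition formula is a monic quadratic equation for the slope of the line, so the slope is integral too. Hence the change of coordinates is integral, and the tuple defines an element of $\Bsf$.

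Conversely, if $b\in\Bsf$, then \eqref{eqn_E} is minimal at every $\frp$, with fibres of type $I_0$ or $I_1$, and so is the minimal regular model. The points $P_2,P_3,P_4$ are integral, so they never meet $O$. This is condition 2.
\end{proof}

\begin{lemma}\label{lem_curves}
Let $d>0$, $b\in\Bsf$ and $E=E_b$.
\begin{enumerate}
\item The map $\Gal(K^s/K)\to\Aut E[2]\cong S_3$ is surjective, and $\Aut(E,P,Q)=1$. In particular $E(K)[2]=0$, and the triple has exactly $q-1$ equations in $\Bsf$.
\item The group $A=\{\delta(P_1),\dots,\delta(P_4)\}$ has order 4.
\item $\Sel_2(E)=H^1(X,j_*E[2])$ as subgroups of $H^1(K,E[2])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Neither $\psi_b$ nor $f_b$ has a root in $K$. Indeed, such a root would be everywhere integral, and the square of the derivative at that root would divide $\Delta(b)$. But this derivative is a section of a positive power of $\cL$, so it has a zero.

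As $\Delta(b)$ has a simple zero, it is not a square, and the Galois group of $\psi_b$ is $S_3$. For the same reason $E$ has a place of multiplicative reduction, so $\Aut E=\{\pm1\}$. Since $2P\ne O$, part 1 follows.

If $-P_2=2R$ with $R\in E(K)$, then the slope of the tangent at $R$ is a root of $f_b$ in $K$. So $\delta(P_2)\ne0$. Translating $x$ gives the same for $P_3$ and $P_4$. As $P_2+P_3+P_4=O$, part 2 follows.

The N\'eron model of $E$ has connected fibres. Therefore $E(K_\frp^{\mathrm{ur}})$ is 2-divisible by Hensel's lemma, and $H^1(K_\frp^{\mathrm{ur}}/K_\frp,E)=0$ by Lang's theorem \cite[I.3.8]{Mil06}. So a class is Selmer exactly when it is everywhere unramified. By the Leray spectral sequence, these classes form $H^1(X,j_*E[2])$.
\end{proof}

\section{Invariant theory}\label{sec_invariant}

\subsection{Preliminaries}

Let $V$ be the space of polynomials
\[ v=\sum_{S\subset\{1,2,3,4\}}v_S\prod_{i\in S}t_i . \]
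It is the tensor product of the four planes $\langle t_i,1\rangle$, so $\SL_2^4$ acts on it. We also view $v$ as a $4\times4$ matrix, with rows indexed by $t_1t_2,t_1,t_2,1$ and columns by $t_3t_4,t_3,t_4,1$. Let $J$ be the antidiagonal matrix with entries $1,-1,-1,1$. Each pair of factors $\SL_2^2$ acts through the double cover $\SL_2^2\to\SO(J)=\SO_4$. Thus the image of $\SL_2^4$ in $\GL(V)$ is $G$, acting by left and right multiplication.

Let $v^*=Jv^{\mathsf T}J$ be the adjoint of $v$. The constant term of $\det(t-vv^*)$ is $(\det v)^2$. By the description of coordinates on $B$ in \S\ref{sec_curves}, there is a unique $b=\pi(v)$ such that
\[ \det(t-vv^*)=f_b(t),\qquad \det v=a_2'-a_2. \]
The map $\pi:V\to B$ is $G$-invariant, and its components are homogeneous polynomials of degrees $2,4,4,6$. We write $V_b=\pi^{-1}(b)$ and $\Delta(v)=\Delta(\pi(v))$.

\begin{lemma}\label{lem_section}
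The polynomial
\[ \kappa_b=t_1(t_2+t_3+t_4+a_1)+t_2t_3t_4+a_2t_3+a_2't_4+a_3 \]
lies in $V_b$.
\end{lemma}

\begin{proof}
With $s=a_2+a_2'$ we have
\[ \kappa_b=\begin{pmatrix}0&0&0&1\\0&1&1&a_1\\1&0&0&0\\0&a_2&a_2'&a_3\end{pmatrix},\qquad
(t-\kappa_b\kappa_b^*)J=\begin{pmatrix}0&0&-1&t\\0&2&-t-a_1&s\\-1&-t-a_1&0&-a_3\\t&s&-a_3&2a_2a_2'\end{pmatrix}. \]
The first determinant is $a_2'-a_2$. In the second matrix, add $t$ times the third row and column to the fourth row and column. Expanding along the first row and column then gives \eqref{eqn_f}.
\end{proof}

\subsection{Orbits over local rings}

\begin{proposition}\label{prop_svd}
Let $(R,\ffrm)$ be a strictly henselian local $\bbF_q$-algebra, and let $b\in B(R)$ satisfy $\Delta(b)\notin\ffrm^2$. Then $\SL_2(R)^4$ acts transitively on $V_b(R)$. The stabilizer of a point in $G(R)$ has order 2 if $\Delta(b)\in\ffrm$. Otherwise it is a Klein four-group, whose non-trivial elements are represented by pairs of non-scalar involutions in $\SO_4(R)$.
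\end{proposition}

\begin{proof}
The maps $\SL_2(R)^4\to\SO_4(R)^2\to G(R)$ are surjective, because the isogenies are \'etale. Every unit of $R$ is a square, so non-degenerate quadratic spaces over $R$ of equal rank are isometric.

Modulo $\ffrm$, the corank of the Sylvester matrix of $f_b$ and $f_b'$ is the degree of their greatest common divisor. Since $\Delta(b)\notin\ffrm^2$, this degree is at most 1. Hensel's lemma now gives $f_b=f_1\cdots f_m$, with monic factors that are pairwise coprime modulo $\ffrm$. If $\Delta(b)$ is a unit, there are $m=4$ linear factors. Otherwise $m=3$, and one factor is quadratic with discriminant in $\ffrm-\ffrm^2$.

Let $v\in V_b(R)$. The operators $v^*v$ and $vv^*$ are self-adjoint, so $v$ is the orthogonal direct sum of blocks
\[ \ker f_i(v^*v)\longrightarrow\ker f_i(vv^*) \]
of size $\deg f_i$. We claim that $b$ determines these blocks up to isometry.

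Write a block of size 2 in hyperbolic bases as $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\eta\end{smallmatrix}\right)$. Its adjoint is $\left(\begin{smallmatrix}\eta&\beta\\\gamma&\alpha\end{smallmatrix}\right)$, so
\[ f_i=t^2-2(\alpha\eta+\beta\gamma)t+(\alpha\eta-\beta\gamma)^2,\qquad\disc f_i=16\alpha\beta\gamma\eta. \]
Hence exactly one entry lies in $\ffrm$, and the block is invertible. The isometries of a hyperbolic plane are generated by the swap of the basis vectors and the matrices $\diag(\lambda,\lambda^{-1})$. Using them on both sides, we arrange $\gamma\in\ffrm$ and $\alpha=\beta=1$. Only the pairs $\pm(1,1)$ preserve this normalization. Now $f_i$ determines $\gamma+\eta$ and $\gamma\eta$. It therefore determines $\gamma\in\ffrm$ and $\eta\in R^\times$.

In orthonormal bases, a block of size 1 is a square root of the root of $f_i$. If it is a unit, it is determined up to sign. At most one such block is not a unit, and that one is determined up to sign by $\det v$ and the other blocks. This proves the claim.

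So any other $w\in V_b(R)$ has the form $hvh'$, with $h,h'$ orthogonal. Negating both sides of a block of size 1 fixes $v$, so we may assume $\det h'=1$. If then $\det h=-1$, we get $\det v=-\det v$, so $\det v=0$ and one block is zero. Negating only its target corrects $\det h$. This proves transitivity.

A pair in $\SO_4(R)^2$ that fixes $v$ preserves the blocks. It acts on the two sides of each invertible block by a common sign. The same holds for the remaining block, if there is one, because the two determinants agree. Half of the $2^m$ choices of signs have determinant 1. Dividing by $\pm(1,1)$ leaves a group of order $2^{m-2}$, of the stated form.
\end{proof}

For $Y=B$ or $V$, of dimension $n$, and a finite field $k\supset\bbF_q$, put
\[ \Sigma_Y=\{(y',y)\in\bbA^{2n}:\Delta(y+\epsilon y')=0\},\qquad \rho_Y(k)=1-|\Sigma_Y(k)|/|k|^{2n}. \]

\begin{corollary}\label{cor_density}
We have $\rho_V(k)=(1-|k|^{-2})^4\rho_B(k)>0$. Both $\Sigma_B$ and $\Sigma_V$ have codimension at least 2.
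\end{corollary}

\begin{proof}
Let $b\in B(k[\epsilon])$ with $\Delta(b)\neq0$. Regard $H=\SL_2(\bar k[\epsilon])^4$ as a connected algebraic group over $k$, with Frobenius $\sigma$. By Proposition \ref{prop_svd} it acts transitively on $V_b(\bar k[\epsilon])$, and the stabilizer $H_0$ of $\kappa_b$ is finite. The point $h\kappa_b$ is rational exactly when $h^{-1}\sigma(h)\in H_0$. By Lang's theorem there are $|H_0|\,|H^\sigma|$ such elements $h$. Hence
\[ |V_b(k[\epsilon])|=|H^\sigma|=|k|^{24}(1-|k|^{-2})^4. \]
Summing over $b$ gives the formula, and the curve $y^2=x^3-x$ gives positivity.

Since $\Delta$ has no repeated factor on $B$, its differential is non-zero on a dense open subset of its zero locus. So $\Sigma_B$ has codimension at least 2. Therefore $1-\rho_B(k)$ is $O(|k|^{-2})$, and hence so is $1-\rho_V(k)$. The Lang--Weil estimate gives the assertion for $\Sigma_V$.
\end{proof}

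\subsection{Trivial orbits}

Let $\{i,i',k,l\}=\{1,2,3,4\}$. Write $v=\alpha t_kt_l+\beta t_k+\gamma t_l+\eta$, and put $H_{ii'}(v)=\alpha\eta-\beta\gamma$. This has degree at most 2 in each of $t_i$ and $t_{i'}$. Let $r_i(v)$ be its discriminant as a quadratic in $t_{i'}$, viewed as a binary quartic form in $(t_i:1)$. This is Cayley's hyperdeterminant of $v$ in the three variables other than $t_i$. It is independent of $i'$, and $v\mapsto r_i(v)$ is equivariant when $\SL_2^4$ acts on quartics through its $i$th factor \cite[\S\S2.1--2.2]{BH16}.

We call $v\in V(K)$ \emph{reducible} if some $r_i(v)$ vanishes at a point of $\bbP^1(K)$, and \emph{irreducible} otherwise.

\begin{lemma}\label{lem_reducible}
If $v_{1234}=v_{123}=v_{124}=0$ and $v_{12}v_{134}=0$, then $v$ is reducible.
\end{lemma}

\begin{proof}
The coefficient of $t_1^2$ in $H_{12}(v)$ is $v_{134}(v_{12}t_2+v_1)-v_{13}v_{14}$. So the coefficient of $t_1^4$ in $r_1(v)$ is $(v_{12}v_{134})^2=0$, and $r_1(v)$ vanishes at $\infty$.
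\end{proof}

Let $b\in B(K)$ with $\Delta(b)\ne0$, and let $Z$ be the stabilizer of $\kappa_b$ in $G(K^s)$. By Proposition \ref{prop_svd} with $R=K^s$, each $v\in V_b(K)$ equals $h\kappa_b$ for some $h\in G(K^s)$. Let $c(v)\in H^1(K,Z)$ be the class of $\sigma\mapsto h^{-1}\sigma(h)$.

\begin{proposition}\label{prop_trivial}
Suppose that $\Gal(K^s/K)\to\Aut E_b[2]$ is surjective. Then there is a unique isomorphism of Galois modules $Z\cong E_b[2]$. For $v\in V_b(K)$, the quartic $r_i(v)$ has a root in $\bbP^1(K)$ if and only if $c(v)=\delta(P_i)$. In particular, $v$ is reducible if and only if $c(v)\in A$.
\end{proposition}

\begin{proof}
Put $(e_2,e_3,e_4)=(0,a_2,a_2')$. For $\{i,k,l\}=\{2,3,4\}$ we have
\[ H_{1i}(\kappa_b)=(t_1+e_i)t_i^2+(a_1t_1+a_3)t_i-(t_1+e_k)(t_1+e_l). \]
Under the substitution $t_1=x$, $t_i=y/(x+e_i)$, the equation $H_{1i}(\kappa_b)=0$ becomes \eqref{eqn_E}. For each $i=1,\dots,4$, the function $t_i$ is then a double cover $E_b\to\bbP^1$ with fibres $\{R,-P_i-R\}$, obtained by adjoining a square root of $r_i(\kappa_b)$. Its four branch points are the roots of $r_i(\kappa_b)$, which are therefore simple. So the set $T_i$ of these roots is identified with $\{R:2R=-P_i\}$, an $E_b[2]$-torsor of class $\delta(P_i)$.

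The group $Z$ also acts on $T_i$, and we claim that it acts freely. Lift a non-trivial element to $(\gamma_1,\dots,\gamma_4)\in\SL_2(K^s)^4$. Since $\gamma_1\otimes\gamma_2$ is an involution, $\gamma_1^2=\gamma_2^2=\pm1$. Since it is not scalar, the sign is $-1$. Likewise $\gamma_3^2=\gamma_4^2=-1$. In suitable coordinates $\gamma_i=\diag(\sqrt{-1},-\sqrt{-1})$, and a quartic that it fixes is a combination of $t^4,t^2,1$. The fixed points $0,\infty$ of $\gamma_i$ cannot be simple roots of such a quartic. This proves the claim.

Thus $Z$ and $E_b[2]$ both map isomorphically onto the normal Klein subgroup of the symmetric group of $T_i$. This gives a Galois isomorphism $Z\cong E_b[2]$ that respects the two torsor structures. There is only one Galois isomorphism, since $S_3$ has trivial centre, so it does not depend on $i$.

Finally, the roots of $r_i(h\kappa_b)$ are the points $h\theta$ with $\theta\in T_i$. Such a root is rational exactly when $h^{-1}\sigma(h)\,\sigma(\theta)=\theta$ for all $\sigma$. Some $\theta$ satisfies this exactly when $c(v)$ is the class of $T_i$.
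\end{proof}

\section{Interlude on $G$-bundles and their sections}\label{sec_bundles}

The group $\widetilde G=\{(h_i)\in\GL_2^4:\prod\det h_i=1\}$ acts on $V$ with image $G$. The kernel is a central $\bbG_m^3$. Since $H^2(X,\bbG_m)=0$, every $G$-torsor $F$ on $X$ lifts to $\widetilde G$. That is, $F$ comes from four bundles $W_1,\dots,W_4$ of rank 2 and a trivialization of $\bigotimes\det W_i$. The other lifts are obtained by twisting the $W_i$ by four line bundles with trivialized product. The vector bundle associated with $F$ and $V$ is
\[ V_F=W_1\otimes W_2\otimes W_3\otimes W_4. \]

In particular $F$ is Zariski locally trivial, so $\cY_G$ is the set of isomorphism classes of all $G$-torsors on $X$. Isogenous connected groups over a finite field have equally many points, so the definition of Tamagawa measure gives
\begin{equation}\label{eqn_tau}
\tau_G(\{F\})=\frac{q^{12(1-g)}}{|\Aut F|}\prod_\frp\frac{|G(k(\frp))|}{q_\frp^{12}}=\frac{\mu^{-4}}{|\Aut F|},\qquad\text{where }\mu=q^{3(g-1)}\zeta_X(2).
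\end{equation}

The \emph{mass} of a groupoid is the sum of $1/|\Aut|$ over its isomorphism classes. Siegel's formula \cite{HN75,DR75} says that, for every line bundle $N$ on $X$, the rank 2 bundles $W$ equipped with an isomorphism $\det W\cong N$ have mass $\mu$. It gives the well-known value of the Tamagawa number.

\begin{lemma}\label{lem_eight}
We have $\tau_G(\cY_G)=8$.
\end{lemma}

\begin{proof}
The line bundles of any given degree have mass $\nu=|\Pic^0(X)|/(q-1)$. We compute in two ways the mass of the $\widetilde G$-torsors with $\deg W_i\in\{0,1\}$ for $i=1,2,3$. Choosing $\det W_1,\det W_2,\det W_3$ first gives $(2\nu)^3\mu^4$. Choosing $F$ first gives $\nu^3\sum_F|\Aut F|^{-1}$, because the degrees of the three independent twists are then determined. Now use \eqref{eqn_tau}.
\end{proof}

A section of $V_F\otimes\cL$ gives an element of $V(K)$, well defined up to $G(K)$ and scaling. So it makes sense to call the section reducible or irreducible.

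\begin{proposition}\label{prop_cusp}
There is a $\tau_G$-integrable function $\Phi\ge0$ on $\cY_G$ such that, for all $F$ and $\cL$, the bundle $V_F\otimes\cL$ has at most $q^{16d}\Phi(F)$ irreducible sections.
\end{proposition}

\begin{proof}
All implied constants depend only on $X$. For each $F$ choose a lift $(W_i)$ and line subbundles $N_i\subset W_i$ with
\[ n_i:=\deg N_i-\deg(W_i/N_i)\ge-2g. \]
This is possible because some twist of $W_i$ has degree $2g-1$ or $2g$, and so has a non-zero section.

Only $O(1)$ torsors have a given tuple $(n_i)$. Indeed, after twisting we may assume $W_i/N_i\cong\cO_X$ for $i\le3$. The degrees of all the $N_i$ and $W_i/N_i$ are then determined. The extension groups have bounded size because $n_i\ge-2g$, and there are $q-1$ trivializations of $\bigotimes\det W_i$. Moreover, $\Aut F$ contains $\prod\Hom(W_i/N_i,N_i)$, which has $\gg q^{\sum n_i}$ elements. The torsors with given $(n_i)$ therefore have measure $O(q^{-\sum n_i})$. The sum of $q^{-\max n_i}$ over all tuples with $n_i\ge-2g$ converges, so
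\[ \Phi(F)=Cq^{\,n_1+n_2+n_3+n_4-\max n_i} \]
is integrable for any constant $C$.

Suppose that $V_F\otimes\cL$ has an irreducible section $v$. By symmetry we may assume $n_1\ge n_2\ge n_3\ge n_4$. Since $V_F$ has degree 0, it suffices by Riemann--Roch to prove
\begin{equation}\label{eqn_h1}
h^1(V_F\otimes\cL)\le n_2+n_3+n_4+O(1).
\end{equation}
The bundle $V_F\otimes\cL$ has a filtration whose quotients are the sixteen line bundles
\[ M_S=\cL\otimes\bigotimes_{i\in S}(W_i/N_i)\otimes\bigotimes_{i\notin S}N_i,\qquad d_S:=\deg M_S=d_\emptyset-\sum_{i\in S}n_i. \]
Identify the generic fibre of $W_i$ with $\langle t_i,1\rangle$ so that $1$ spans $N_i$. If $v_S\ne0$, take $S'\supset S$ maximal with $v_{S'}\ne0$. Then $v_{S'}$ is a non-zero global section of $M_{S'}$. So $d_{S'}\ge0$, and hence $d_S\ge-8g$.

By Lemma \ref{lem_reducible}, either $v_{12}$ and $v_{134}$ are both non-zero, or one of $v_{1234},v_{123},v_{124}$ is non-zero. By the ordering of the $n_i$, each of $d_{1234},d_{123},d_{124}$ is at most $\min(d_{12},d_{134})+4g$. In both cases, therefore,
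\[ d_{12}\ge-12g\qquad\text{and}\qquad d_{134}\ge-12g. \]
Now $d_{234}\ge d_{134}$, and $d_S\ge d_{12}-4g$ whenever $|S|\le2$. So thirteen of the $d_S$ are bounded below. The other three are
\[ d_{1234}=d_{134}-n_2,\qquad d_{123}=d_{12}-n_3,\qquad d_{124}=d_{12}-n_4. \]
Adding the bounds $h^1(M_S)\le\max(0,2g-1-d_S)$ gives \eqref{eqn_h1}.
\end{proof}

\section{Counting 2-Selmer elements}\label{sec_counting}

\subsection{$(G,V)$ and 2-descent}\label{sec_descent}

By homogeneity, $\pi$ induces a map $H^0(X,V_F\otimes\cL)\to H^0(X,\cB_\cL)$. Let $F_\cL$ be the torsor given by
\[ W_1=\cL^{-2}t_1\oplus\cL^2,\qquad W_i=\cL^{-1}t_i\oplus\cL\quad(i=2,3,4). \]
In $V_{F_\cL}\otimes\cL$, the coefficient of $t_1^{m_1}\cdots t_4^{m_4}$ lies in $\cL^{6-4m_1-2m_2-2m_3-2m_4}$. So for every $b\in H^0(X,\cB_\cL)$, the formula of Lemma \ref{lem_section} defines a global section $\kappa_b$ with $\pi(\kappa_b)=b$.

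\begin{proposition}\label{prop_descent}
Let $d>0$ and $b\in\Bsf$. Consider pairs $(F,v)$, where $F$ is a $G$-torsor on $X$ and $v\in H^0(X,V_F\otimes\cL)$ satisfies $\pi(v)=b$. These pairs have no non-trivial automorphisms, and $(F,v)\mapsto c(v)$ is a bijection from their isomorphism classes to $\Sel_2(E_b)$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop_svd} to the strict henselizations of the local rings of $X$. It shows that the pairs are exactly the \'etale twisted forms of $(F_\cL,\kappa_b)$. They are therefore classified by $H^1(X,\cZ)$, where $\cZ$ is the sheaf of automorphisms of $(F_\cL,\kappa_b)$.

By Lemma \ref{lem_curves} and Proposition \ref{prop_trivial}, restriction to the generic point embeds $\cZ$ in $j_*E_b[2]$. Where $\Delta(b)$ is a unit, both stalks have order 4. At a zero of $\Delta(b)$, the stalk of $\cZ$ has order 2. Inertia there moves $\sqrt{\Delta(b)}$, so it acts non-trivially on $E_b[2]$, and the stalk of $j_*E_b[2]$ has order at most 2. Hence $\cZ=j_*E_b[2]$. Lemma \ref{lem_curves} now gives $H^0(X,\cZ)=0$ and $H^1(X,\cZ)=\Sel_2(E_b)$.
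\end{proof}

We define $\inv_b(c)=F$, where $(F,v)$ is the pair with class $c$. In adelic terms, write $\cL=\cO_X(\sum m_\frp\frp)$ and choose uniformizers $\varpi_\frp$. Then $\inv_b(c)$ is the double coset of any $(h_\frp)\in G(\bbA_K)$ with $\varpi_\frp^{m_\frp}v\in h_\frp V(\cO_\frp)$ for all $\frp$. This is the definition in \cite[\S5.3]{Tho16}.

\subsection{Square-free discriminants}

\begin{proposition}\label{prop_sieve}
Let $(Y,\cV)$ be $(B,\cB_\cL)$, or $(V,V_F\otimes\cL)$ with $F$ fixed. As $d\to\infty$, the proportion of $s\in H^0(X,\cV)$ for which $\Delta(s)$ is square-free tends to $\prod_\frp\rho_Y(k(\frp))>0$.
\end{proposition}

\begin{proof}
The product is positive by Corollary \ref{cor_density}. Fix an integer $\ell$. For large $d$, the map $H^0(X,\cV)\to\prod_{\deg\frp\le\ell}\cV/\frp^2\cV$ is surjective, so the conditions at these points have density $\prod_{\deg\frp\le\ell}\rho_Y(k(\frp))$. It remains to show, for large $\ell$, that $\Delta(s)$ has a multiple zero of degree greater than $\ell$ with probability $O(q^{-\ell})+o(1)$.

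Fix a closed point $\infty$. As $\Pic^0(X)$ is finite, we may assume $\cL=\cL_0(m\infty)$ with $\cL_0$ fixed. Choose a non-empty affine open $U=\Spec R\subset X-\{\infty\}$ on which $\cL_0$ and $F$ are trivial, and on which $du$ is nowhere zero for some $u\in R$. Take $\ell$ so large that $U$ contains all points of degree greater than $\ell$. We have $H^0(X,\cV)\subset R^n$, where $n=\dim Y$. Writing $s'=ds/du$, a multiple zero at $\frp\in U$ forces $(s',s)(\frp)\in\Sigma_Y$.

Let $D=\lfloor m/p\rfloor\infty-D_0$, where $D_0$ is a fixed, sufficiently large divisor supported outside $U$, and let $\Lambda=H^0(X,\cO_X(D))$. Then $\log|\Lambda|\gg d$ for large $d$, and $uy^p+z^p\in H^0(X,\cV)$ for all $y,z\in\Lambda^n$, powers being taken coordinatewise. So we may sample $s$ as
\[ s=s_0+uy^p+z^p,\qquad\text{whence}\qquad s'=s_0'+y^p, \]
with $s_0\in H^0(X,\cV)$ and $y,z\in\Lambda^n$ uniform and independent. Fix $s_0$; the bounds below are uniform in $s_0$. Put $(\xi_1,\dots,\xi_{2n})=(s',s)$. Given its predecessors, each $\xi_i$ is uniform on a translate of $\{\lambda^p:\lambda\in\Lambda\}$. By Riemann--Roch, it takes any prescribed value at $\frp$ with conditional probability at most
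\[ |H^0(X,\cO_X(D-\frp))|/|\Lambda|\ll\max(q_\frp^{-1},|\Lambda|^{-1}). \]

If $q_\frp\le|\Lambda|$, then $\xi(\frp)\in\Sigma_Y$ has probability $O(q_\frp^{-2})$, as $\Sigma_Y$ has codimension at least 2. Summing over $\deg\frp>\ell$ gives $O(q^{-\ell})$.

Call $\frp\in U$ \emph{large} if $q_\frp>|\Lambda|$. We finish by proving the following for $1\le N\le2n$: if $\Sigma\subset\bbA^N_{\bbF_q}$ is a fixed closed set of codimension at least 2, then the probability that $(\xi_1,\dots,\xi_N)(\frp)\in\Sigma$ for some large $\frp$ is $O(d/|\Lambda|)$.

For $N=1$ the set $\Sigma$ is empty. For $N>1$, project $\Sigma$ to the first $N-1$ coordinates. The locus $\Sigma'\subset\bbA^{N-1}$ over which the fibre is the whole line is closed of codimension at least 2, so it is handled by induction. The other fibres have $O(1)$ points. Choose a non-zero polynomial $\Psi$ vanishing on the image of $\Sigma$. The element $\Psi(\xi_1,\dots,\xi_{N-1})\in R$ is zero with probability $O(1/|\Lambda|)$, by the Schwartz--Zippel argument. Otherwise it has $O(d)$ zeros, since its polar divisor has degree $O(d)$. At each large zero where $(\xi_1,\dots,\xi_{N-1})$ lies outside $\Sigma'$, the coordinate $\xi_N$ must take one of $O(1)$ values. This has conditional probability $O(1/|\Lambda|)$, which completes the induction.
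\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem \ref{thm_equi}]
Let $d>0$, and let $I_\cL(F)$ be the number of irreducible sections of $V_F\otimes\cL$ with square-free discriminant. By Proposition \ref{prop_descent}, the group $\Aut F$ acts freely on these sections. Together with Proposition \ref{prop_trivial}, this shows that the average in the theorem equals
\begin{equation}\label{eqn_sum}
\sum_{F\in\cY_G}\frac{\phi(F)}{|\Aut F|}\cdot\frac{I_\cL(F)}{|\Bsf|}.
\end{equation}

Fix $F$. We claim that for large $d$, every section $v$ of square-free discriminant is irreducible. Suppose that some $r_i(v)$ has a rational root. The permutations $(12)$ and $(13)(24)$ of the variables act on matrices by an orthogonal row swap and by transposition. So they preserve $\Delta$, and they generate a transitive group. Renumbering the $W_i$ by an element of this group, which does not change the vector bundle $V_F$, we may assume $i=1$. Then $c(v)=0$ by Proposition \ref{prop_trivial}, and $F\cong F_\cL$ by Proposition \ref{prop_descent}. Thus $V_F\otimes\cL$ has $\cL^{-4}$ as a direct summand. But $V_F\otimes\cL$ is globally generated for large $d$. This proves the claim.

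Riemann--Roch and Proposition \ref{prop_sieve} now give
\[ I_\cL(F)\sim q^{16d+16(1-g)}\prod_\frp\rho_V(k(\frp)),\qquad|\Bsf|\sim q^{16d+4(1-g)}\prod_\frp\rho_B(k(\frp)). \]
By Corollary \ref{cor_density}, the ratio $I_\cL(F)/|\Bsf|$ tends to $q^{12(1-g)}\zeta_X(2)^{-4}=\mu^{-4}$. By Proposition \ref{prop_cusp}, it is $O(\Phi(F))$ for large $d$, uniformly in $F$. Dominated convergence and \eqref{eqn_tau} show that \eqref{eqn_sum} tends to $\int\phi\,d\tau_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_average}]
For $d>0$, Lemmas \ref{lem_equations} and \ref{lem_curves} identify the expression in the theorem with the average of $4+|\Sel_2(E_b)-A|$ over $b\in\Bsf$. By Theorem \ref{thm_equi} with $\phi=1$ and Lemma \ref{lem_eight}, it tends to $4+8=12$.
\end{proof}

\begin{remark}\label{rem_comparison}
In \cite{Tho16}, orbits are labelled by Selmer elements using other generators for the invariants and another base point. These choices do not affect the average in Theorem \ref{thm_equi}. The four Kostant sections used there satisfy the hypothesis of Lemma \ref{lem_reducible} after renumbering, so they represent the four reducible orbits. Hence \eqref{eqn_sum} is the same sum that is evaluated in \cite[\S5.4]{Tho16}.
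\end{remark}

\end{document}
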